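# Weak equivalences are Ext-isomorphisms: a short proof of the model structure from one hereditary cotorsion pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Lu and Zhang, extending work of Beligiannis and Reiten, proved that three classes of morphisms attached to a pair $(\mathcal X,\mathcal Y)$ in a weakly idempotent complete exact category form a model structure exactly when the pair is a hereditary complete cotorsion pair with contravariantly finite core. We give a short proof of the whole theorem. By one application of the four lemma, the weak equivalences are the morphisms $f$ such that $\operatorname{Ext}^1(X,f)$ is bijective for every $X\in\mathcal X$. The two-out-of-three and retract axioms for weak equivalences, previously the hardest steps, are then immediate.

## 1. The theorem

Let $\mathcal A$ be a weakly idempotent complete exact category, and write $E=\operatorname{Ext}^1_{\mathcal A}$. Let $\mathcal X,\mathcal Y$ be full additive subcategories closed under isomorphisms and direct summands, and put $\omega=\mathcal X\cap\mathcal Y$.

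The pair $(\mathcal X,\mathcal Y)$ is a *cotorsion pair* if $\mathcal X=\{A: E(A,\mathcal Y)=0\}$ and $\mathcal Y=\{A:E(\mathcal X,A)=0\}$. It is *complete* if every object $A$ admits conflations $Y\to X\to A$ and $A\to Y'\to X'$ with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$. It is *hereditary* if $\mathcal X$ is closed under kernels of deflations between its objects, and $\mathcal Y$ under cokernels of inflations between its objects.

A morphism $f$ is *$\mathcal U$-epic* if $\operatorname{Hom}(U,f)$ is surjective for all $U\in\mathcal U$. The subcategory $\omega$ is *contravariantly finite* if every object $B$ admits an $\omega$-epic morphism $W\to B$ with $W\in\omega$. A *$\mathcal Y$-deflation* is a deflation with kernel in $\mathcal Y$. Define:

- $\mathrm{Cof}$: the inflations with cokernel in $\mathcal X$;
- $\mathrm{Fib}$: the $\omega$-epic morphisms;
- $\mathrm{Weq}$: the morphisms $f:A\to B$ for which there is a $\mathcal Y$-deflation $(f,t):A\oplus W\to B$ with $W\in\omega$.

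As in [CLZ], a *model structure* is a triple of classes satisfying Quillen's two-out-of-three, retract, lifting and factorization axioms. No limits or colimits are required.

**Theorem** ([CLZ, Theorem 1.1]). *The triple $(\mathrm{Cof},\mathrm{Fib},\mathrm{Weq})$ is a model structure on $\mathcal A$ if and only if $(\mathcal X,\mathcal Y)$ is a hereditary complete cotorsion pair and $\omega$ is contravariantly finite. In that case:*

1. *The trivial cofibrations are the split monomorphisms with cokernel in $\omega$, and the trivial fibrations are the $\mathcal Y$-deflations.*
2. *The classes of cofibrant, fibrant and trivial objects are $\mathcal X$, $\mathcal A$ and $\mathcal Y$, respectively.*
3. *The homotopy category $\mathcal A[\mathrm{Weq}^{-1}]$ is equivalent to the additive quotient $\mathcal X/\omega$.*

### Previous proofs

The construction is due to Beligiannis and Reiten [BR, VIII.4] for abelian categories. Their proof uses stabilizations and left triangulated categories.

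Cui, Lu and Zhang showed that heredity is necessary and proved the theorem above. They single out the two-out-of-three and retract axioms as the most difficult parts. The first takes six lemmas [CLZ, Lemmas 3.5–3.10], and closure of $\mathrm{Weq}$ under retracts takes a separate diagram argument [CLZ, §3.4]. Hu, Zhang, Zhang and Zhou [HZZZ] extended the theorem to extriangulated categories.

Two later papers obtain the model structure from more general existence theorems. Lu and Zhang [LZ] start from a weak factorization system with a cancellation property on a weakly idempotent complete additive category. Ebrahimi, Hafezi and Wei [EHW] start from a left weak cotorsion pair in an abelian category. We do not reprove those two general theorems.

In [CLZ], [HZZZ], [LZ] and [EHW], a weak equivalence is defined by the existence of a factorization. The closure properties of this class then have to be proved.

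### What is new

We work instead with the class
$$\mathcal S=\{f:\ E(X,f)\text{ is bijective for every }X\in\mathcal X\}.$$
It satisfies two-out-of-three and is closed under retracts, because bijections have these properties. Under the hypotheses of the theorem we prove
$$\mathrm{Weq}=\mathcal S.$$
To my knowledge, this description and the resulting proof are new.

The computation of $\mathrm{Cof}\cap\mathcal S$ and $\mathrm{Fib}\cap\mathcal S$ in Proposition 4 gives both this equality and assertion (1). It thereby replaces Lemma 3.2, Lemmas 3.5–3.10 and the retract argument for weak equivalences in [CLZ]. The proof uses no general existence theorem for model structures, no triangulated structure and no higher Ext groups. The converse and the homotopy category are also treated directly.

Detecting stable isomorphisms by $\operatorname{Ext}^1$ is an old idea: for modules, the case $\mathcal X=\mathcal A$ is a form of the Hilton–Rees theorem [HR]. The lemmas of Section 2 and the second factorization in Section 4 are standard facts about cotorsion pairs; compare [BR], [H2] and [S]. Section 6 uses the usual cofibrant replacement argument. We prove all of these in full.

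## 2. Preliminaries

We use only the following basic facts about exact categories. See [Bü, §2 and Proposition 7.6] for (F2) and (F3), and [NP, Example 2.13 and Corollary 3.12] for (F1).

**(F1)** $E$ is an additive bifunctor. A conflation $A\xrightarrow{i}B\xrightarrow{p}C$ has a class $\delta\in E(C,A)$, which vanishes if and only if the conflation splits. There are exact sequences, natural in $T$,
$$\operatorname{Hom}(T,A)\to\operatorname{Hom}(T,B)\to\operatorname{Hom}(T,C)\to E(T,A)\to E(T,B)\to E(T,C),$$
$$\operatorname{Hom}(C,T)\to\operatorname{Hom}(B,T)\to\operatorname{Hom}(A,T)\to E(C,T)\to E(B,T)\to E(A,T).$$
Their connecting maps are $u\mapsto u^*\delta$ and $v\mapsto v_*\delta$. In particular $i_*\delta=0$ and $p^*\delta=0$. If $(a,b,1_C)$ is a morphism from this conflation to another, the latter has class $a_*\delta$.

**(F2)** Inflations are closed under composition, and so are deflations. If $gf$ is an inflation, so is $f$. If $gf$ is a deflation, so is $g$. These last two statements express weak idempotent completeness.

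**(F3)** Given conflations $A\xrightarrow{a}B\to C$ and $K\to D\to C$, the pullback $M=B\times_C D$ fits into conflations $A\xrightarrow{i}M\to D$ and $K\to M\xrightarrow{q}B$ with $qi=a$.

By (F1), both classes of a cotorsion pair are closed under extensions.

**Lemma 1.** *Let $A\xrightarrow{i}B\to X$ and $Y\xrightarrow{k}C\xrightarrow{p}D$ be conflations with $E(X,Y)=0$. Then $i$ has the left lifting property with respect to $p$.*

*Proof.* Let $a:A\to C$ and $b:B\to D$ satisfy $pa=bi$, and let $\varepsilon$ be the class of the second conflation. Then $i^*b^*\varepsilon=a^*p^*\varepsilon=0$. The map $i^*:E(B,Y)\to E(A,Y)$ is injective since $E(X,Y)=0$. So $b^*\varepsilon=0$, and $b=ph$ for some $h$.

Now $p(a-hi)=0$, so $a-hi=ku$ for some $u:A\to Y$. Since $E(X,Y)=0$, we have $u=vi$ for some $v$. Then $h+kv$ is a lift. ∎

**Lemma 2.** *Let $(\mathcal X,\mathcal Y)$ be a complete cotorsion pair. A morphism $p:A\to B$ is a $\mathcal Y$-deflation if and only if it is $\mathcal X$-epic and $E(X,p)$ is injective for all $X\in\mathcal X$.*

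*Proof.* There is a deflation onto $B$ from an object of $\mathcal X$. If $p$ is $\mathcal X$-epic, that deflation factors through $p$, so $p$ is a deflation by (F2). For a deflation $p$ with kernel $K$, the exact sequence
$$\operatorname{Hom}(X,A)\to\operatorname{Hom}(X,B)\to E(X,K)\to E(X,A)\to E(X,B)$$
shows that the two conditions together say that $E(\mathcal X,K)=0$. ∎

**Lemma 3.** *For a complete cotorsion pair $(\mathcal X,\mathcal Y)$, the following are equivalent:*

- (a) *$\mathcal X$ is closed under kernels of deflations between its objects.*
- (b) *Every $\mathcal Y$-deflation lies in $\mathcal S$.*
- (c) *$\mathcal Y$ is closed under cokernels of inflations between its objects.*

*Proof.* (a)⇒(b). Let $p:A\to B$ be a $\mathcal Y$-deflation and let $X\in\mathcal X$. By Lemma 2 it suffices to show that $E(X,p)$ is surjective. Let $\delta$ be the class of a conflation $B\to M\to X$, and choose a deflation $X_0\to M$ with $X_0\in\mathcal X$. The composite $X_0\to X$ belongs to a conflation $X_1\to X_0\to X$, say of class $\eta$, and $X_1\in\mathcal X$ by (a). The induced map $u:X_1\to B$ satisfies $\delta=u_*\eta$. Since $p$ is $\mathcal X$-epic, $u=pv$ for some $v$. Hence $\delta=p_*(v_*\eta)$.

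(b)⇒(c). For a conflation $Y_1\to Y_2\to C$ with $Y_1,Y_2\in\mathcal Y$, we get $E(X,C)\cong E(X,Y_2)=0$ for all $X\in\mathcal X$.

(c)⇒(a). This is (a)⇒(c) for the pair $(\mathcal Y,\mathcal X)$ in $\mathcal A^{\mathrm{op}}$. ∎

## 3. The weak equivalences

**Proposition 4.** *Let $(\mathcal X,\mathcal Y)$ be a hereditary complete cotorsion pair.*

- (a) *$\mathrm{Cof}\cap\mathcal S$ is the class of split monomorphisms with cokernel in $\omega$.*
- (b) *$\mathrm{Fib}\cap\mathcal S$ is the class of $\mathcal Y$-deflations.*
- (c) *If $\omega$ is contravariantly finite, then $\mathrm{Weq}=\mathcal S$.*

*Proof.* (a) Let $A\xrightarrow{i}B\to X$ be a conflation of class $\delta$ with $X\in\mathcal X$. If $i\in\mathcal S$, then $i_*\delta=0$ forces $\delta=0$, so $i$ splits. By additivity, the inclusion $A\to A\oplus X$ lies in $\mathcal S$ if and only if $E(\mathcal X,X)=0$, that is, if and only if $X\in\omega$.

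(b) A $\mathcal Y$-deflation lies in $\mathrm{Fib}\cap\mathcal S$ by Lemmas 2 and 3. Conversely, let $p:A\to B$ lie in $\mathrm{Fib}\cap\mathcal S$. By Lemma 2 it suffices to show that $p$ is $\mathcal X$-epic.

Given $X\in\mathcal X$, choose a conflation $X\to W\to X'$ with $W\in\mathcal Y$ and $X'\in\mathcal X$. Then $W\in\omega$, since $\mathcal X$ is closed under extensions. The morphism $p$ induces a commutative diagram with exact rows:
$$
\begin{array}{ccccccc}
\operatorname{Hom}(W,A)&\to&\operatorname{Hom}(X,A)&\to&E(X',A)&\to&E(W,A)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\operatorname{Hom}(W,B)&\to&\operatorname{Hom}(X,B)&\to&E(X',B)&\to&E(W,B).
\end{array}
$$
The first vertical map is surjective because $p\in\mathrm{Fib}$. The third and fourth are bijective because $p\in\mathcal S$. By the four lemma, the second is surjective.

(c) For any $f:A\to B$ and any $t:W\to B$ with $W\in\omega$, the morphism $f$ factors as
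$$A\xrightarrow{\binom10}A\oplus W\xrightarrow{(f,t)}B. \qquad (\ast)$$
The first map lies in $\mathcal S$ by (a), so $f\in\mathcal S$ if and only if $(f,t)\in\mathcal S$. By (b), this gives $\mathrm{Weq}\subseteq\mathcal S$. If $f\in\mathcal S$, choose $t$ to be $\omega$-epic. Then $(f,t)\in\mathrm{Fib}\cap\mathcal S$, so $f\in\mathrm{Weq}$ by (b). ∎

## 4. The model structure

Assume that $(\mathcal X,\mathcal Y)$ is a hereditary complete cotorsion pair and that $\omega$ is contravariantly finite. Proposition 4 gives $\mathrm{Weq}=\mathcal S$ and assertion (1). We check the four axioms.

**Two-out-of-three.** This holds for $\mathcal S$ because it holds for bijections.

**Retracts.** A retract of a bijection is a bijection, and a retract of a surjection is a surjection. This handles $\mathcal S$ and $\mathrm{Fib}$.

Let $g$ be a retract of $i\in\mathrm{Cof}$. Then $s'g=is$ for split monomorphisms $s,s'$. By (F2), $s$ is an inflation, hence so is $is$, and hence so is $g$. The cokernel of $g$ is a retract of the cokernel of $i$, so it lies in $\mathcal X$.

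**Lifting.** Cofibrations lift against trivial fibrations by Lemma 1.

A trivial cofibration is, up to isomorphism, an inclusion $A\to A\oplus W$ with $W\in\omega$. A commutative square from it to a fibration $p:C\to D$ consists of maps $a:A\to C$ and $(pa,b):A\oplus W\to D$. Since $p$ is $\omega$-epic, $b=pc$ for some $c$. Then $(a,c)$ is a lift.

**Factorization.** Let $f:A\to B$. With $t$ chosen $\omega$-epic, $(\ast)$ factors $f$ as a trivial cofibration followed by a fibration.

For the other factorization, choose an inflation $j:A\to Y$ with $Y\in\mathcal Y$. By (F2), $\binom fj:A\to B\oplus Y$ is an inflation, say with cokernel $C$. Choose a conflation $Y'\to X\to C$ with $X\in\mathcal X$ and $Y'\in\mathcal Y$. By (F3) there are conflations
$$A\xrightarrow{i}M\to X,\qquad Y'\to M\xrightarrow{q}B\oplus Y,\qquad\text{with } qi=\tbinom fj.$$
Both $q$ and the projection $\pi:B\oplus Y\to B$ are $\mathcal Y$-deflations. So they lie in $\mathrm{Fib}\cap\mathcal S$, which is closed under composition. Thus $f=(\pi q)i$ is a cofibration followed by a trivial fibration.

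This proves the "if" part of the theorem.

## 5. The converse

Assume only that $(\mathrm{Cof},\mathrm{Fib},\mathrm{Weq})$ is a model structure.

By definition, the cofibrant objects are those of $\mathcal X$, and every object is fibrant. The map $A\to0$ lies in $\mathrm{Weq}$ if and only if $A\oplus W\in\mathcal Y$ for some $W\in\omega$, that is, if and only if $A\in\mathcal Y$. So $\mathcal Y$ is the class of trivial objects. This proves assertion (2).

**Orthogonality.** In a conflation $Y\xrightarrow{i}M\to X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$, the map $i$ is a cofibration. Lifting against the trivial fibration $Y\to0$ gives a retraction of $i$. Hence $E(\mathcal X,\mathcal Y)=0$.

**Completeness.** Factoring $A\to0$ as a cofibration followed by a trivial fibration gives a conflation $A\to Y'\to X'$ with $Y'\in\mathcal Y$ and $X'\in\mathcal X$. Factoring $0\to A$ in the same way gives a weak equivalence $X\to A$ with $X\in\mathcal X$. By the definition of $\mathrm{Weq}$, there is then a conflation $Y\to X\oplus W\to A$ with $Y\in\mathcal Y$ and $X\oplus W\in\mathcal X$.

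If $E(\mathcal X,A)=0$, the first conflation splits, so $A\in\mathcal Y$. If $E(A,\mathcal Y)=0$, the second splits, so $A\in\mathcal X$. Thus $(\mathcal X,\mathcal Y)$ is a complete cotorsion pair.

**Heredity** (as in [CLZ, Proposition 1.2]). Let $Y_1\to Y_2\to C$ be a conflation with $Y_1,Y_2\in\mathcal Y$. Both $Y_2\to C$ and $Y_2\to0$ lie in $\mathrm{Weq}$. Hence so does $C\to0$, and $C\in\mathcal Y$. By Lemma 3 the pair is hereditary.

**Contravariant finiteness.** Factor $0\to A$ as a trivial cofibration $0\to W$ followed by a fibration $W\to A$. Then $W\in\omega$, and $W\to A$ is $\omega$-epic.

This proves the "only if" part.

## 6. The homotopy category

It remains to prove assertion (3). Let $\gamma:\mathcal A\to\mathrm{Ho}=\mathcal A[\mathrm{Weq}^{-1}]$ be the localization. For each $A$ choose a $\mathcal Y$-deflation $q_A:QA\to A$ with $QA\in\mathcal X$, taking $q_A=1_A$ when $A\in\mathcal X$.

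**A functor $\mathrm{Ho}\to\mathcal X/\omega$.** Since $q_B$ is $\mathcal X$-epic, each $f:A\to B$ has a lift $f':QA\to QB$ with $q_Bf'=fq_A$. The difference of two lifts factors through $K=\operatorname{Ker}q_B\in\mathcal Y$, and hence through $QK$. The object $QK$ lies in $\omega$, since it is an extension of objects of $\mathcal Y$. So $f\mapsto[f']$ defines a functor $Q:\mathcal A\to\mathcal X/\omega$.

If $f$ is a weak equivalence, then so is $f'$, by two-out-of-three. Choose a $\mathcal Y$-deflation $(f',t):QA\oplus W\to QB$ with $W\in\omega$. It splits because $QB\in\mathcal X$. Its kernel is therefore a summand of $QA\oplus W\in\mathcal X$, and so lies in $\omega$. Since this kernel and $W$ both vanish in $\mathcal X/\omega$, the class $[f']$ is invertible. Thus $Q$ induces a functor $\overline Q:\mathrm{Ho}\to\mathcal X/\omega$.

**A functor $\mathcal X/\omega\to\mathrm{Ho}$.** Suppose $f,g:A\to B$ satisfy $f-g=vu$ with $A\xrightarrow{u}W\xrightarrow{v}B$ and $W\in\omega$. The projection $A\oplus W\to A$ is a weak equivalence, so $\gamma$ identifies its two sections $\binom1u$ and $\binom10$. Composing with $(g,v)$ gives $\gamma f=\gamma g$. Thus $\gamma$ induces a functor $J:\mathcal X/\omega\to\mathrm{Ho}$.

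By construction $\overline QJ=\mathrm{id}$. The isomorphisms $\gamma(q_A):J\overline QA\to A$ are natural with respect to morphisms of $\mathcal A$. They are then also natural with respect to inverses of weak equivalences, and so with respect to all morphisms of $\mathrm{Ho}$. Hence $J\overline Q\cong\mathrm{id}$. This completes the proof of the theorem. ∎

## 7. Two complements

Neither complement is used above.

### The Beligiannis–Reiten correspondence

A model structure is *weakly projective* if its cofibrations are exactly the inflations with cofibrant cokernel, its trivial fibrations are deflations, and every object is fibrant. The structures in the theorem are weakly projective, and they determine $(\mathcal X,\mathcal Y)$ by assertion (2). To recover the bijection of [CLZ, Theorem 1.3], it remains to show that every weakly projective model structure has this form.

Recall that in any model structure the cofibrations and trivial fibrations determine each other by lifting, as do the trivial cofibrations and fibrations [H1, Lemma 1.1.10]. In particular, (trivial) cofibrations are stable under those pushouts that exist, and dually for (trivial) fibrations.

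Given a weakly projective structure, let $\mathcal X$ and $\mathcal Y$ be its cofibrant and trivial objects. These classes are closed under finite sums and summands, and the cofibrations are $\mathrm{Cof}$.

A trivial cofibration splits because its domain is fibrant, and its cokernel lies in $\omega$. Conversely, for $W\in\omega$ the inclusion $A\to A\oplus W$ is a pushout of $0\to W$, hence a trivial cofibration. By lifting, the fibrations are therefore $\mathrm{Fib}$.

A trivial fibration is a deflation, and its kernel lies in $\mathcal Y$ by stability under pullback. Conversely, $E(\mathcal X,\mathcal Y)=0$ as in Section 5, so every $\mathcal Y$-deflation is a trivial fibration by Lemma 1.

Finally, the weak equivalences are the composites of a trivial cofibration followed by a trivial fibration. These composites form exactly $\mathrm{Weq}$, as required.

### Extriangulated categories

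The same proof gives [HZZZ, Theorem 1.1], the version for weakly idempotent complete extriangulated categories. Read "cocone" for "kernel" and "cone" for "cokernel". The three basic facts remain valid:

- (F1) is [NP, Corollary 3.12]. The map $u$ with $\delta=u_*\eta$ in Lemma 3 is supplied by axiom (ET3)$^{\mathrm{op}}$.
- (F2) follows from (ET4), its dual, and [NP, Condition 5.8]. That condition is equivalent to weak idempotent completeness [K, Proposition C].
- (F3) holds for a suitable object $M$ by [NP, Proposition 3.15]. We never used the universal property of the pullback.

Functoriality of cokernels was used once, for retracts of cofibrations. It can be replaced by the following consequence of (F1). An inflation $g$ has its cone in $\mathcal X$ if and only if $\operatorname{Hom}(g,Y)$ is surjective and $E(g,Y)$ is injective for all $Y\in\mathcal Y$. Both conditions pass to retracts.
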